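\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\detz}{\det\nolimits_\zeta}
\newcommand{\detp}{\det\nolimits_p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Zeta and Fredholm determinants under relative Schatten class perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a sectorial operator whose inverse lies in some Schatten class, and let $VL^{-1}$ be $p$-summable. We show that if $\detz(L+zV)$ exists for $p$ values of $z$, then it exists for all $z$, and
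\[
\frac{\detz(L+zV)}{\detz(L)}=\exp\Bigl(\sum_{j=1}^{p-1}\frac{z^j}{j!}\,\frac{d^j}{dz^j}\log\detz(L+zV)\big|_{z=0}\Bigr)\detp(I+zVL^{-1}).
\]
Hartmann and Lesch proved this formula for $V=I$ and self-adjoint $L$ with discrete dimension spectrum. We need no commutativity, self-adjointness or heat expansion. For self-adjoint families, with $p$ even or $V\ge0$, we prove a converse: the underlying identity between $\zeta$-functions forces the Schatten condition. As an application we find, in every dimension $d\ge4$, the exact Sobolev regularity at which a Schr\"odinger operator with real potential in $L^{d/2}$ has a $\zeta$-function of the classical type, and hence a $\zeta$-determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two determinants can be attached to a family $L+zV$ of unbounded operators. If $VL^{-1}$ belongs to the Schatten class $\B^p$, there is the regularized Fredholm determinant $\detp(I+zVL^{-1})$, an entire function of $z$. If the series $\zeta(s;L+zV)=\sum\lambda^{-s}$ over the eigenvalues can be continued to $s=0$, there is the determinant of Ray and Singer,
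\[
\detz(L+zV)=\exp\bigl(-\zeta'(0;L+zV)\bigr).
\]
The first needs only a summability condition. The second is usually obtained from an asymptotic expansion of the heat trace.

Hartmann and Lesch \cite[Sec.~4.2]{HL} compared the two when $V=I$. They take $L$ self-adjoint and positive, with $L^{-1}\in\B^p$ and with discrete dimension spectrum, which amounts to a complete heat expansion. If $\zeta(s;L)$ is regular at $0$ and has at most simple poles at $1,\dots,p-1$, they obtain the case $V=I$ of
\begin{equation}\label{eq.main}
\frac{\detz(L+zV)}{\detz(L)}=\exp\Bigl(\sum_{j=1}^{p-1}\frac{z^j}{j!}\,\frac{d^j}{dz^j}\log\detz(L+zV)\big|_{z=0}\Bigr)\detp(I+zVL^{-1}).
\end{equation}
That case concerns a shifted sequence of numbers, as do the earlier results in \cite{Vor,QHS,Ill}. For non-commuting $V$ the closest results use a symbol calculus. Friedlander \cite{Fri} treats classical pseudodifferential operators, and also evaluates the polynomial through regularized traces and residues, which we do not attempt. Dang \cite{Dan} treats smooth perturbations of Laplace and Dirac operators.

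Our first aim is to prove \eqref{eq.main} from the Schatten condition alone. In Theorem~\ref{t.main}, $L$ is a sectorial operator with inverse in an arbitrary Schatten class and $V$ is any operator with $VL^{-1}\in\B^p$. Form perturbations are included. The only other hypothesis is that $\detz(L+zV)$ exists for $p$ values of $z$. Here $\zeta'(0)$ is taken from the right, which gives the usual value whenever $\zeta$ is holomorphic at $0$. The theorem follows from the identity
\begin{equation}\label{eq.intro}
\zeta(s;L+zV)=\sum_{j=0}^{p-1}z^jZ_j(s)-s\log\detp(I+zVL^{-1})+o(s),\qquad s\to0+.
\end{equation}
More precisely, the difference between the left hand side and the sum is holomorphic for $\Re s>0$, even when neither can be continued separately. The idea of subtracting a Taylor polynomial under the trace is Koplienko's \cite{Kop}. For smooth decaying potentials on $\R^d$, Bouclet identified the resulting $\zeta$-determinant with $\detp$, using a heat expansion; see \cite[Sec.~1]{BB}.

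Our second aim is to show that the Schatten condition is the right one. Let $L$ be self-adjoint and positive, let $V$ be a relatively bounded symmetric form, and let $p$ be even or $V\ge0$. Theorem~\ref{t.converse} says that a single $p$-th divided difference of $z\mapsto\zeta(s;L+zV)$ is holomorphic for $s>0$ and $O(s)$ at $0$ \emph{if and only if} $L^{-1/2}VL^{-1/2}\in\B^p$. Relative compactness is not assumed. The proof uses Stahl's solution \cite{Sta} of the Bessis--Moussa--Villani conjecture. Positivity results of this type have recently been developed for spectral shift functions by Pradhan and Skripka \cite{PS1,PS2}, with the Schatten condition as a hypothesis. We know of no earlier result in which the $\zeta$-function forces it.

Since no expansion is required, we can treat rough potentials on a closed manifold of dimension $d$. Let $X_d$ be the scaling critical Sobolev space $H^{d/2-2}$, strengthened by a logarithm if $d$ is even. Theorem~\ref{t.pot} shows that the $\zeta$-determinant of a Schr\"odinger operator, together with its factorization, extends from smooth potentials to an entire function on $X_d$. For $d\ge4$ it also shows that no other real potential in $L^{d/2}$ has a $\zeta$-function of the classical type. This part follows the strategy of Smith and Zworski \cite{SZ} and Smith \cite{Smi}, who characterized integer Sobolev regularity of \emph{bounded} potentials by finite heat expansions. In $L^{d/2}$ the higher Duhamel terms no longer gain a power of $t$ over the quadratic one, and they have to be absorbed into it.

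For ordinary Fredholm determinants in relation to quotients of $\zeta$-determinants we refer to \cite{Sco,GK}. Recent work on Sturm--Liouville operators with Schatten class resolvent is in \cite{FPS}.

\section{Generalities}

\subsection{Notation}
Throughout, $\cH$ is a separable complex Hilbert space and $\|\cdot\|_p$ is the norm of $\B^p=\B^p(\cH)$. We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. The letters $c,C$ denote positive constants. For a closed invertible operator $A$ with $A^{-1}\in\B^q$ we put
\[
\zeta(s;A)=\sum_\lambda\lambda^{-s},\qquad -\pi<\arg\lambda\le\pi,\quad \Re s>q,
\]
where the eigenvalues are repeated by algebraic multiplicity. The series converges by Weyl's inequality.

\subsection{Admissible functions and the Mellin transform}

\begin{definition}
A function $f$, holomorphic in some right half plane, is \emph{admissible} if it continues meromorphically to a neighbourhood of $(0,\infty)$ and
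\[
f(s)=a+bs+o(s)\qquad\text{as } s\to0+\text{ along the real axis}.
\]
We then write $f(0)=a$ and $f'(0)=b$. An admissible function is \emph{negligible} if it has no pole on $(0,\infty)$ and $f(0)=0$. If $\zeta(\cdot;A)$ is admissible, we put $\detz A=\exp(-\zeta'(0;A))$.
\end{definition}

Both classes are vector spaces. For non-invertible $A$ we use the convention $\detz A=0$.

Let $\phi$ be measurable and locally bounded on $(0,1]$. We need two classical facts \cite[Chaps.~II and V]{Wid}. The first is \emph{Landau's theorem}: if $\phi\ge0$, and if $\int_0^1t^{s-1}\phi\,dt$ converges for large $s$ and continues holomorphically along $(\sigma,\infty)$, then it converges for all $s>\sigma$. The second is
\begin{equation}\label{eq.abel}
\lim_{s\to0+}s\int_0^1t^{s-1}\phi(t)\,dt=\lim_{t\to0+}\phi(t),
\end{equation}
valid whenever the right hand side exists, the value $+\infty$ included.

\subsection{Regularized Fredholm determinants}
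Let $p\in\N$. The function $A\mapsto\detp(I+A)$ is entire on $\B^p$, and it vanishes exactly when $I+A$ is not invertible. It satisfies $\detp(I+zA)=1+O(z^p)$. For a holomorphic family $A(\lambda)$ in $\B^p$ with $I+A(\lambda)$ invertible,
\begin{equation}\label{eq.dlog}
\partial_\lambda\log\detp(I+A)=\tr\bigl((I+A)^{-1}(-A)^{p-1}\partial_\lambda A\bigr).
\end{equation}
See \cite[Chap.~IV]{GoKr} and \cite[Chap.~9]{Sim}.

\section{The $\zeta$-function of a perturbed operator}

\subsection{Set up}

\subsubsection{Standing assumptions}\label{sss.SA}
Let $L$ be closed and densely defined in $\cH$, with $(-\infty,0]$ in its resolvent set and
\[
\|(L+x)^{-1}\|\le C(1+x)^{-1},\qquad x\ge0.
\]
Let $V$ be an operator defined on the domain of $L$. We assume
\[
L^{-1}\in\B^q,\qquad K:=VL^{-1}\in\B^p,
\]
with unrelated $p,q\in\N$. We write $L_z=L+zV=(I+zK)L$. The set of those $z$ for which $I+zK$ is invertible is denoted by $\Omega$. It has discrete complement in $\C$, and $L_z^{-1}\in\B^q$ for $z\in\Omega$.

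\subsubsection{Form perturbations}\label{sss.forms}
Suppose that $L$ is self-adjoint and $L\ge c>0$. Let $\cH_+$ be the domain of $L^{1/2}$ and $\cH_-$ its antidual. A bounded form on $\cH_+$ is a bounded operator $V:\cH_+\to\cH_-$. In this case we put
\[
K=L^{-1/2}VL^{-1/2}.
\]
The unitary map $L^{-1/2}:\cH_-\to\cH$ carries the operator $L+zV$ in $\cH_-$, with domain $\cH_+$, to $(I+zK)L$. The root vectors of the former lie in $\cH_+$ together with their images, so they are the root vectors of the form sum in $\cH$. Thus the form sum and $(I+zK)L$ have the same $\zeta$-function. All results below therefore hold for forms, with this $K$ in place of $VL^{-1}$.

\subsection{Expansion in the coupling parameter}
Put
\[
G(\lambda)=(L-\lambda)^{-1},\qquad K(\lambda)=KLG(\lambda).
\]
By the Neumann series there is a $\delta>0$ such that $\|G(\lambda)\|\le C(1+|\lambda|)^{-1}$ on
\[
\Lambda=\{|\lambda|\le\delta\}\cup\{|\arg(-\lambda)|\le\delta\}.
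\]
So $LG(\lambda)$ is uniformly bounded on $\Lambda$. Its adjoint tends to $0$ on the dense domain of $L^*$ as $\lambda\to\infty$, and hence strongly. Approximating $K$ in $\B^p$ by operators of finite rank, we get
\begin{equation}\label{eq.decay}
\|K(\lambda)\|_p\to0\qquad\text{as }\lambda\to\infty\text{ in }\Lambda.
\end{equation}
This limit, which comes with no rate, will replace all asymptotic expansions.

For $\varphi,r\in(0,\delta)$ let $\mathcal C$ be the contour that comes in along $\arg\lambda=\pi+\varphi$, runs clockwise around $|\lambda|=r$, and leaves along $\arg\lambda=-\pi+\varphi$. Define
\[
B_j(s)=(-1)^j\frac{i}{2\pi}\int_{\mathcal C}\lambda^{-s}G(\lambda)K(\lambda)^j\,d\lambda,\qquad\Re s>0,\quad j\in\Z_+.
\]
These operators do not depend on $\varphi$ or $r$.

\begin{lemma}\label{l.Z}
For $\Re s>q$ the operator $B_j(s)$ is trace class. The function $Z_j(s):=\tr B_j(s)$ is holomorphic there. For fixed $s$ it is a homogeneous polynomial of degree $j$ in $K$, continuous in the operator norm.
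\end{lemma}

\begin{proof}
Integrating by parts $q$ times gives
\[
B_j(s)=\frac{(-1)^j}{(s-1)\cdots(s-q)}\,\frac{i}{2\pi}\int_{\mathcal C}\lambda^{q-s}\,\partial_\lambda^q\bigl(G(\lambda)K(\lambda)^j\bigr)\,d\lambda.
\]
We have $\partial_\lambda G=G^2$ and $\partial_\lambda K(\lambda)=K(\lambda)G$. So the derivative is a sum of products of $j$ factors $K(\lambda)$ and $q+1$ factors $G$. Since $G=L^{-1}\cdot LG$ is bounded in $\B^q$, each product has trace norm at most $C\|K\|^j(1+|\lambda|)^{-1}$. All claims follow.
\end{proof}

\begin{proposition}\label{p.rem}
Under the Standing assumptions \ref{sss.SA}, let $z\in\Omega$. Then
\[
R(s,z):=\zeta(s;L_z)-\sum_{j=0}^{p-1}z^jZ_j(s)
\]
continues holomorphically to $\Re s>0$. It is negligible, and
\begin{equation}\label{eq.R}
\exp\bigl(-R'(0,z)\bigr)=\detp(I+zK).
\end{equation}
For fixed $s$ one has $R(s,z)=O(|z|^p)$ as $z\to0$. In particular $Z_0=\zeta(\cdot;L)$.
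\end{proposition}

\begin{proof}
We have $L_z-\lambda=(I+zK(\lambda))(L-\lambda)$. By \eqref{eq.decay}, $(L_z-\lambda)^{-1}$ exists and is $O(|\lambda|^{-1})$ for large $\lambda\in\Lambda$. Hence $\Lambda$ contains only finitely many eigenvalues of $L_z$. Choose $\varphi$ and $r$ so that no eigenvalue has argument in $(-\pi,-\pi+\varphi]$ or modulus at most $r$. The complex powers
\[
L_z^{-s}=\frac{i}{2\pi}\int_{\mathcal C}\lambda^{-s}(L_z-\lambda)^{-1}d\lambda
\]
obey the semigroup law and the spectral mapping theorem \cite[Chaps.~2 and 3]{Haa}. For $\Re s>q$ the first shows that $L_z^{-s}$ is trace class. The second, applied after splitting off finitely many root subspaces, shows that its non-zero eigenvalues are the terms of $\zeta(s;L_z)$, with multiplicities. Lidskii's theorem gives $\tr L_z^{-s}=\zeta(s;L_z)$.

Now write
\[
(L_z-\lambda)^{-1}=\sum_{j=0}^{p-1}(-z)^jG(\lambda)K(\lambda)^j+G(\lambda)\bigl(I+zK(\lambda)\bigr)^{-1}\bigl(-zK(\lambda)\bigr)^p.
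\]
On $\mathcal C$ the last term has trace norm at most $C|\lambda|^{-1}\|zK(\lambda)\|_p^p$. By \eqref{eq.dlog} its trace is $-\partial_\lambda\log\detp(I+zK(\lambda))$. Therefore
\begin{equation}\label{eq.Rint}
R(s,z)=-\frac{i}{2\pi}\int_{\mathcal C}\lambda^{-s}\,\partial_\lambda\log\detp\bigl(I+zK(\lambda)\bigr)\,d\lambda,
\end{equation}
and this integral is holomorphic for $\Re s>0$. For small $z$ the contour and the constant $C$ can be chosen independently of $z$, which proves the bound $O(|z|^p)$.

Let $g(x)$, $x\ge0$, be the continuous logarithm of $\detp(I+zK(-xe^{i\varphi}))$ that tends to $0$ at infinity. It exists by \eqref{eq.decay}. For $0<s<1$ we let $r\to0$ in \eqref{eq.Rint} and find
\begin{align*}
R(s,z)&=e^{-i\varphi s}\,\frac{\sin\pi s}{\pi}\int_0^\infty x^{-s}g'(x)\,dx\\
&=e^{-i\varphi s}\,\frac{\sin\pi s}{\pi}\Bigl(\int_0^1x^{-s}g'(x)\,dx-g(1)+s\int_1^\infty x^{-s-1}g(x)\,dx\Bigr).
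\end{align*}
As $s\to0+$, the first integral tends to $g(1)-g(0)$, and the last term tends to $0$ by \eqref{eq.abel}. Hence $R(s,z)=-s\,g(0)+o(s)$, which proves \eqref{eq.R}.
\end{proof}

\section{Comparison of the two determinants}

\subsection{The factorization}

\begin{theorem}\label{t.main}
Let $L$ and $V$ satisfy the Standing assumptions \ref{sss.SA}. The following are equivalent.
\begin{enumerate}
\item $\zeta(\cdot;L+zV)$ is admissible for $p$ distinct points $z\in\Omega$.
\item $\zeta(\cdot;L+zV)$ is admissible for all $z\in\Omega$.
\item $Z_0,\dots,Z_{p-1}$ are admissible.
\end{enumerate}
If they hold, then for all $z\in\C$
\begin{equation}\label{eq.fact}
\detz(L+zV)=\detz(L)\cdot\exp\Bigl(-\sum_{j=1}^{p-1}Z_j'(0)\,z^j\Bigr)\cdot\detp(I+zK).
\end{equation}
In particular $\detz(L+zV)$ is entire in $z$ and satisfies \eqref{eq.main}.
\end{theorem}

\begin{proof}
By Proposition~\ref{p.rem}, $\zeta(\cdot;L_z)$ is admissible if and only if $\sum_{j<p}z^jZ_j$ is. So (3) implies (2), which implies (1). Inverting a Vandermonde matrix shows that (1) implies (3).

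For $z\in\Omega$, formula \eqref{eq.fact} follows from \eqref{eq.R}. For $z\notin\Omega$ both sides vanish. Finally $\detp(I+zK)=1+O(z^p)$, so $-Z_j'(0)$ is the $j$-th Taylor coefficient of $\log\detz(L+zV)$ for $1\le j<p$.
\end{proof}

\begin{remark}
(1) For $V=I$ and $q=p$, Cauchy's formula gives $Z_j(s)=\binom{-s}{j}\zeta(s+j;L)$. Condition (3) then says that $\zeta(\cdot;L)$ is admissible and has at most simple poles at $1,\dots,p-1$. We recover the theorem of \cite{HL} without self-adjointness or discrete dimension spectrum, and we see that its condition on the poles is necessary.

(2) For $p=1$ we get $\detz((I+K)L)=\det(I+K)\detz(L)$ for every trace class $K$, as soon as $\detz(L)$ exists.

(3) If $\|K(\lambda)\|_p=O(|\lambda|^{-\eps})$ on $\Lambda$, then \eqref{eq.Rint} is holomorphic for $\Re s>-p\eps$. The theorem then remains true if admissibility is strengthened to include holomorphy at $0$. In general it does not. For $L=\operatorname{diag}(n)$ and $K=\operatorname{diag}(n^{-1}\log^{-2}n)$, $n\ge2$, the function $R(s,1)$ equals $-s\sum n^{-1-s}\log^{-2}n$ up to a function holomorphic at $0$, and so it is singular there. This is why we use one-sided derivatives.
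\end{remark}

\subsection{Necessity of the Schatten condition}

\subsubsection{Standing assumptions}\label{sss.SB}
Let $L\ge c>0$ be self-adjoint with $L^{-1}\in\B^q$. Let $V$ be a bounded symmetric form on $\cH_+$, so that $K=L^{-1/2}VL^{-1/2}$ is only known to be bounded and self-adjoint. Let $p\in\N$, and assume that $p$ is even or that $K\ge0$. Fix distinct real numbers $z_0,\dots,z_p$ with $T_i:=I+z_iK\ge c>0$. We consider the divided difference
\[
D_K(s)=\sum_{i=0}^pc_i\,\zeta(s;L+z_iV),\qquad c_i=\prod_{l\ne i}(z_i-z_l)^{-1}.
\]
Recall that for a real $C^p$ function $f$ there is a point $\xi$ between the $z_i$ with
\begin{equation}\label{eq.mv}
\sum_ic_if(z_i)=f^{(p)}(\xi)/p!.
\end{equation}

\begin{lemma}\label{l.pos}
If $D_K$ continues holomorphically along $(0,\infty)$, then $(-1)^pD_K(s)\ge0$ for all $s>0$.
\end{lemma}

\begin{proof}
Stahl's theorem \cite{Sta} states that, for Hermitian matrices $A$ and $B\ge0$, the function $\tr e^{A-zB}$, $z\ge0$, is the Laplace transform of a positive measure on $[0,\infty)$. We may translate $z$ and add a scalar to $B$. So for any Hermitian $B$ we have $\tr e^{A-zB}=\int_\R e^{-z\tau}d\mu(\tau)$ on a given half line $z>z_*$, with $\mu\ge0$. Hence $(-1)^p\partial_z^p\tr e^{A-zB}\ge0$ on $\R$ if $p$ is even or $B\ge0$.

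Apply this and \eqref{eq.mv} to the restriction of the form $-t(L+zV)$ to the span of the first $n$ eigenvectors of $L$. The union of these spans is dense in $\cH_+$. By the min-max principle, each eigenvalue of the restriction of $L+z_iV$ decreases to the corresponding eigenvalue of $L+z_iV$ as $n\to\infty$. The heat traces converge by monotone convergence, and therefore
\[
H(t):=(-1)^p\sum_ic_i\tr e^{-t(L+z_iV)}\ge0,\qquad t>0.
\]
The function $H$ decays exponentially at infinity, and $(-1)^p\Gamma(s)D_K(s)=\int_0^\infty t^{s-1}H(t)\,dt$ for large $s$. By Landau's theorem this holds for all $s>0$.
\end{proof}

\begin{theorem}\label{t.converse}
Under the Standing assumptions \ref{sss.SB} the following are equivalent.
\begin{enumerate}
\item $K\in\B^p$.
\item $D_K$ is negligible.
\item $D_K$ continues holomorphically along $(0,\infty)$, and
\[
A:=\liminf_{s\to0+}|D_K(s)|/s<\infty.
\]
\end{enumerate}
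\end{theorem}

\begin{proof}
The divided difference annihilates polynomials of degree less than $p$. So (1) implies (2) by Proposition~\ref{p.rem}, and (2) clearly implies (3).

Assume (3). We remove a finite dimensional piece of $K$ and use positivity for what is left. Let $P$ be an orthogonal projection of finite rank, and put
\[
Q=I-P,\qquad K'=QKQ,\qquad T_i'=I+z_iK'=P+QT_iQ.
\]
Then $K'$ again satisfies \ref{sss.SB}. The operator $T_i'T_i^{-1}-I$ has finite rank, and
\[
T_i'T_i^{-1}=(I-QT_iP)(Q+PT_i^{-1}).
\]
The first factor is unipotent and the second is block triangular. Hence
\[
\det(T_i'T_i^{-1})=\det\bigl(PT_i^{-1}P|_{\ran P}\bigr)=:d_i(P)>0.
\]

The operator $T_iL$ is self-adjoint and positive for the equivalent scalar product $\langle T_i^{-1}\cdot,\cdot\rangle$. So Proposition~\ref{p.rem}, with $p=1$, applies to $T_iL$ and its perturbation $T_i'L=(T_i'T_i^{-1})T_iL$. It shows that $\zeta(s;T_iL)-\zeta(s;T_i'L)$ is negligible. This function is real on the positive axis, so its derivative at $0$ is the real logarithm $\log d_i(P)$.

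In particular $D_{K'}$ is holomorphic along $(0,\infty)$. By Lemma~\ref{l.pos} applied to $K'$,
\[
(-1)^pD_K(s)\ge(-1)^p\bigl(D_K(s)-D_{K'}(s)\bigr)=(-1)^ps\sum_ic_i\log d_i(P)+o(s).
\]
Thus, for every $P$,
\begin{equation}\label{eq.P}
(-1)^p\sum_ic_i\log d_i(P)\le A.
\end{equation}
For $\kappa$ in the spectrum of $K$, \eqref{eq.mv} and the assumption on $p$ and $K$ give
\[
\phi(\kappa):=(-1)^{p+1}\sum_ic_i\log(1+z_i\kappa)=\frac1p\Bigl(\frac{\kappa}{1+\xi\kappa}\Bigr)^p\ge c\,|\kappa|^p.
\]

Suppose that $\kappa$ lies in the essential spectrum. For any $n$ and $\eta>0$ we can choose $P$ of rank $n$ with range in the spectral subspace of $K$ for $(\kappa-\eta,\kappa+\eta)$. As $\eta\to0$ we have $d_i(P)\to(1+z_i\kappa)^{-n}$, so \eqref{eq.P} gives $n\phi(\kappa)\le A$. Since $n$ is arbitrary, $\kappa=0$. Hence $K$ is compact.

Finally let $P$ project onto the span of orthonormal eigenvectors of $K$ with eigenvalues $\kappa_1,\dots,\kappa_n$. Then \eqref{eq.P} reads $\sum_l\phi(\kappa_l)\le A$. It follows that $c\|K\|_p^p\le A$.
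\end{proof}

\begin{remark}
For odd $p$ the sign condition cannot be dropped. The $\zeta$-function of $(L+zV)\oplus(L-zV)$ is even in $z$. Its $p$-th divided difference at nodes symmetric about $0$ vanishes for every $V$.
\end{remark}

\section{Schr\"odinger operators with critical potentials}

\subsection{Set up}
Let $M$ be a closed Riemannian manifold of dimension $d\ge2$, with Laplacian $\Delta\ge0$. In this section
\[
L=\Delta+1,\qquad p=\lfloor d/2\rfloor+1,\qquad m_0=\lfloor d/2\rfloor-2.
\]
Let $\lambda_n$ be the eigenvalues of $L$. For a distribution $V$, let $V_n$ be its coefficients in a real orthonormal eigenbasis, and put $\|V\|_{H^\sigma}^2=\sum\lambda_n^\sigma|V_n|^2$. The Hilbert space $X_d$ is defined by
\[
\|V\|_{X_d}^2=\begin{cases}\sum_n\lambda_n^{d/2-2}\,|V_n|^2,&d\text{ odd},\\[2pt] \sum_n\lambda_n^{d/2-2}\log(1+\lambda_n)\,|V_n|^2,&d\text{ even}.\end{cases}
\]
Put $Y_d=X_d$ for $d\le3$ and $Y_d=L^{d/2}(M)$ for $d\ge4$. By the Sobolev embedding, $X_d\subset Y_d$ continuously.

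For $m\in\Z$ and $V\in H^m$ we measure further regularity by
\begin{equation}\label{eq.Theta}
\Theta_m(t)=\sum_n\frac{\lambda_n^{m+1}}{1+t\lambda_n}|V_n|^2=\inf_{V=V'+V''}\bigl(t^{-1}\|V'\|_{H^m}^2+\|V''\|_{H^{m+1}}^2\bigr).
\end{equation}
As $t\to0+$ we have $t\,\Theta_m(t)\to0$ and $\Theta_m(t)\to\|V\|_{H^{m+1}}^2\in[0,\infty]$. Termwise integration gives
\begin{equation}\label{eq.X}
\|V\|_{X_d}^2\asymp\int_0^1t^{m_0+2-d/2}\,\Theta_{m_0}(t)\,dt.
\end{equation}
Let $\chi$ be a smooth function supported in a chart, and regard $v=\chi V$ as a distribution on $\R^d$. The map $V\mapsto v$ is bounded on $H^m$ and on $H^{m+1}$. So the infimum in \eqref{eq.Theta}, and its analogue on $\R^d$, show that
\begin{equation}\label{eq.theta}
\theta_m(t):=\int_{\R^d}\frac{\langle\xi\rangle^{2m+2}}{1+t\langle\xi\rangle^2}|\hat v(\xi)|^2d\xi\le C\,\Theta_m(t),\qquad\langle\xi\rangle^2=1+|\xi|^2.
\end{equation}

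\begin{lemma}\label{l.Sch}
The map $V\mapsto K=L^{-1/2}VL^{-1/2}$ is bounded from $Y_d$ to $\B^p$.
\end{lemma}

\begin{proof}
By a partition of unity it suffices to estimate $\langle D\rangle^{-1}v\langle D\rangle^{-1}$ on $\R^d$, where $D=-i\nabla$.

Let $d\ge4$. Cwikel's theorem \cite[Chap.~4]{Sim} bounds $f(x)g(D)$ in the weak Schatten class $\B^{r,\infty}$ by $C\|f\|_{L^r}\|g\|_{L^{r,\infty}}$, for $2<r<\infty$. We take $r=d$, $f=|v|^{1/2}$ and $g=\langle\xi\rangle^{-1}$. Our operator then lies in $\B^{d/2,\infty}\subset\B^p$.

Let $d\le3$, so that $p=2$. The squared Hilbert--Schmidt norm is a multiple of
\[
\int|\hat v(\xi)|^2\int\langle\eta\rangle^{-2}\langle\xi-\eta\rangle^{-2}\,d\eta\,d\xi.
\]
The inner integral is $O(\langle\xi\rangle^{-2}\log(1+\langle\xi\rangle))$ for $d=2$, and $O(\langle\xi\rangle^{-1})$ for $d=3$. Now use \eqref{eq.X} and \eqref{eq.theta} with $m=-1$.
\end{proof}

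Thus Proposition~\ref{p.rem} applies to the form sum $L+V$ for every $V\in Y_d$. Let $k_t(x,y)$ be the kernel of $e^{-tL}$, and define
\[
F_j(t)=t^{d/2}\int_{\Sigma_j}\int_{M^j}\prod_{i=1}^jV(x_i)\,k_{tu_i}(x_i,x_{i+1})\,dx\,du,\qquad x_{j+1}=x_1.
\]
Here $\Sigma_j=\{u_i\ge0,\ \sum u_i=1\}$ carries the measure $du_1\cdots du_{j-1}$. The function $F_1$ is the pairing of $V$ with $t^{d/2}k_t(x,x)$, so it is smooth on $[0,\infty)$ for every distribution $V$. Put
\[
W(t)=t^{d/2}\tr e^{-tL}+\sum_{j=1}^{p-1}\frac{(-t)^j}{j}F_j(t).
\]

\begin{lemma}\label{l.W}
For $V\in Y_d$ and $1\le j<p$ one has $|F_j(t)|\le Ce^{-t/2}\|V\|_{Y_d}^j$. For large $\Re s$,
\begin{equation}\label{eq.W}
\Gamma(s)\sum_{j=0}^{p-1}Z_j(s)=\int_0^\infty t^{s-d/2-1}W(t)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
We have $t^{d/2}k_t(x,x)=O(e^{-t/2})$ in $C^\infty(M)$, which settles $j=1$. For $2\le j\le d/2$, every marginal of the positive measure $\prod k_{tu_i}(x_i,x_{i+1})\,dx$ equals $k_t(x,x)\,dx$. H\"older's inequality gives the bound, also in multilinear form.

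For real smooth $V$, Duhamel's expansion and cyclicity of the trace give
\[
\tr e^{-t(L+zV)}=\tr e^{-tL}+\sum_{j\ge1}\frac{(-z)^j}{j}\,t^{j-d/2}F_j(t).
\]
The $j$-th term is at most $(t|z|\|V\|_\infty)^j\tr e^{-tL}/j!$. For small real $z$ we may take Mellin transforms termwise. Comparing Taylor coefficients with Proposition~\ref{p.rem} proves \eqref{eq.W} for such $V$. Both sides of \eqref{eq.W} are continuous complex polynomials on $Y_d$, by Lemmas~\ref{l.Z} and~\ref{l.Sch} and the bound just proved. Hence they agree for complex smooth $V$, and by density on $Y_d$.
\end{proof}

\subsection{Short time behaviour of the Duhamel terms}
In this subsection $d\ge4$ and $2\le j\le d/2$. A \emph{model term of degree $j$} is a multilinear expression
\[
S[v_1,\dots,v_j](h)=\iint a(h,x,\omega)\prod_{i=1}^jv_i\bigl(x+hy_i(\omega)\bigr)\,dx\,d\omega,\qquad|h|\le1,
\]
which is even in $h$ for all $v_i\in L^j(\R^d)$. Here $\omega$ runs over a measure space, $x$ and $y_i(\omega)$ lie in $\R^d$, and the amplitude $a$ is smooth in $(h,x)$ with
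\begin{equation}\label{eq.amp}
\int\Bigl(1+\sum_i|y_i(\omega)|\Bigr)^l\sup_{h,x}|\partial_{h,x}^\alpha a(h,x,\omega)|\,d\omega<\infty\qquad\text{for all }l,\alpha.
\end{equation}
By H\"older's inequality, $|S[v_1,\dots,v_j](h)|\le C\prod\|v_i\|_{L^j}$.

\begin{lemma}\label{l.model}
Let $S$ be a model term of degree $j$ and put $r=\max(1,j-2)$. Let $m\in\Z_+$ and $v\in L^{d/2}\cap H^m(\R^d)$. Then
\[
t^rS[v,\dots,v](\sqrt t)=Q(t)+t^{m+1}E(t),\qquad0<t\le1,
\]
where $Q$ is a polynomial of degree at most $m$, and for every $\eps>0$
\[
|E(t)|\le\eps\,\theta_m(t)+C_{\eps,v}.
\]
Moreover the coefficients of $Q$ and $\sup_t|E|/(1+\theta_m)$ are bounded on bounded subsets of $L^{d/2}\cap H^m$.
\end{lemma}

\begin{proof}
Put $\nu=m-r$. If $\nu<0$ we take $Q=0$ and use that $S$ is bounded. So let $\nu\ge0$.

Take a Littlewood--Paley decomposition $v=\sum v_N$, $N=1,2,4,\dots$. Thus $\hat v_N$ is supported in $|\xi|\le2N$, and in $|\xi|\ge N/2$ if $N>1$. The series converges in $L^j$ and in $L^{d/2}$. Define
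\[
b_N=\sum_{N'\le N}(N'/N)^{m+2}\|v_{N'}\|_{L^2},\qquad\beta_N=N^{-2}\sum_{N'\le N}\|v_{N'}\|_{L^\infty}.
\]
Bernstein's inequality gives $\|v_N\|_{L^\infty}\le CN^2\|v_N\|_{L^{d/2}}$. Hence $\beta_N\le C\|v\|_{L^{d/2}}$ and $\beta_N\to0$. The weights $w_N=N^m$ and $w_N=N^{m+1}(1+tN^2)^{-1/2}$ both satisfy $w_N\le(N/N')^{m+1}w_{N'}$ for $N'\le N$. So Young's inequality gives
\begin{equation}\label{eq.young}
\sum_NN^{2m}b_N^2\le C\|v\|_{H^m}^2,\qquad\sum_N\frac{N^{2m+2}}{1+tN^2}\,b_N^2\le C\,\theta_m(t).
\end{equation}

Consider frequencies $N_1\ge N_2\ge\dots\ge N_j$; other orderings are treated in the same way. We claim that for every $l$
\begin{multline}\label{eq.piece}
\bigl|\partial_h^lS[v_{N_1},\dots,v_{N_j}]\bigr|\\
\le C_lN_1^l\,(N_2/N_1)^{m+2}\,\|v_{N_1}\|_{L^2}\|v_{N_2}\|_{L^2}\prod_{i\ge3}\|v_{N_i}\|_{L^\infty}.
\end{multline}
Each $h$-derivative either falls on $a$ or acts as $y_i\cdot\nabla$ on some $v_{N_i}$. By Bernstein's inequality and \eqref{eq.amp} it costs at most $CN_1$. If $N_1>1$, we then write $v_{N_1}=\Delta_{\R^d}^{m+2}(\Delta_{\R^d}^{-m-2}v_{N_1})$ and integrate by parts in $x$. This gains $N_1^{-2m-4}$, while each of the $2m+4$ derivatives on the other factors costs at most $CN_2$. H\"older's inequality now gives \eqref{eq.piece}.

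Let $S_N$ be the sum of the terms whose largest frequency is $N$. It is a smooth even function of $h$, and $S[v,\dots,v]=\sum_NS_N$. Summing \eqref{eq.piece},
\[
|\partial_h^lS_N|\le C_lN^la_N,\qquad a_N=(\beta_NN^2)^{j-2}\,b_N^2.
\]
Let $\tau_N$ be the Taylor polynomial of $S_N$ of order $2\nu+1$ at $h=0$. It is a polynomial in $t=h^2$ of degree at most $\nu$, with coefficients $O(a_NN^{2\nu})$. For $Nh\le1$ we use Taylor's theorem, and for $Nh\ge1$ we estimate $S_N$ and $\tau_N$ separately. This gives
\[
|S_N-\tau_N|\le Ca_N\min\bigl((Nh)^{2\nu+2},(Nh)^{2\nu}\bigr)\le Ct^{\nu+1}\frac{a_NN^{2\nu+2}}{1+tN^2}.
\]
Now $a_NN^{2\nu}=\gamma_NN^{2m}b_N^2$, where $\gamma_N=\beta_N^{j-2}$ for $j\ge3$ and $\gamma_N=N^{-2}$ for $j=2$. By \eqref{eq.young} the series $Q=t^r\sum_N\tau_N$ converges coefficientwise, and
\[
|E(t)|\le C\sum_N\gamma_N\frac{N^{2m+2}}{1+tN^2}\,b_N^2.
\]
The uniform bounds follow from \eqref{eq.young} and the bound on $\beta_N$. Since $\gamma_N\to0$, the terms with large $N$ contribute at most $\eps\,\theta_m(t)$. The finitely many other terms are bounded in $t$.
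\end{proof}

\begin{proposition}\label{p.heat}
Let $d\ge4$, $m\in\Z_+$ and $V\in L^{d/2}\cap H^m(M)$. Then
\[
W(t)=\sum_{l=0}^{m+2}A_lt^l+t^{m+3}E(t),\qquad|E(t)|\le C\bigl(1+\Theta_m(t)\bigr),\quad0<t\le1.
\]
The numbers $A_l$ and $C$ are bounded on bounded subsets of $L^{d/2}\cap H^m$. If $V$ is real, then also
\begin{equation}\label{eq.lower}
(-1)^{m+1}E(t)\ge c\,\Theta_m(t)-C_V.
\end{equation}
\end{proposition}

\begin{proof}
The terms of $W$ of degree $0$ and $1$ in $V$ are smooth in $t$. It remains to study $F_j$ for $2\le j\le d/2$.

\emph{Step 1: reduction to model terms.} Let $\rho$ be the Riemannian distance. By the heat kernel expansion \cite[Chap.~2]{BGV} and Borel's lemma,
\[
k_t(x,y)=(4\pi t)^{-d/2}e^{-\rho(x,y)^2/4t}\,\Phi(t,x,y)+O(t^\infty)
\]
uniformly in $x,y$. Here $\Phi\in C^\infty([0,1]\times M^2)$ is supported as close to the diagonal as we like, and $\Phi(0,x,y)=1+O(\rho^2)$.

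Both summands have bounded integrals in $x$ and in $y$. A cyclic product containing one remainder therefore has marginals $O(t^\infty)$ in absolute value. By H\"older's inequality, dropping the remainders changes $F_j$ by $O(t^\infty)\|V\|_{L^j}^j$.

By cyclic symmetry we may restrict to $u_j=\max_iu_i\ge1/j$, at the price of a factor $j$. Insert a partition of unity $\{\psi\}$ in the variable $x_1$. For each $\psi$, all the $x_i$ lie in one small chart, and we may replace $V$ by $v=\chi V$ for a suitable cutoff $\chi$. In that chart $\rho(x,y)^2=g(x,y)[y-x]$, where $g(x,y)$ is a smooth, uniformly positive quadratic form. With $h=\sqrt t$, substitute
\[
x_i=x+hy_i,\qquad y_i=\sum_{l<i}\sqrt{u_l}\,w_l,\qquad w=(w_1,\dots,w_{j-1})\in\R^{d(j-1)}.
\]
The Jacobian cancels the factors $(tu_i)^{-d/2}$ with $i<j$. We obtain $S[v,\dots,v](h)$ with $\omega=(u,w)$ and amplitude
\begin{multline*}
a=j\,(4\pi)^{-jd/2}u_j^{-d/2}\,\psi(x)\prod_{i=1}^jJ(x_i)\,\Phi(h^2u_i,x_i,x_{i+1})\\
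\times\exp\Bigl(-\frac14\sum_{i<j}g(x_i,x_{i+1})[w_i]-\frac{1}{4u_j}g(x_j,x_1)[y_j]\Bigr),
\end{multline*}
where $J$ is the Riemannian density. This formula makes sense for $|h|\le1$. Every derivative in $(h,x)$ is $O(e^{-c|w|^2})$, uniformly in $u$. The amplitude and the points $x_i$ are invariant under $(h,w)\mapsto(-h,-w)$. Hence $F_j$ is a finite sum of model terms, up to $O(t^\infty)$.

\emph{Step 2: the quadratic term.} Following \cite{Smi}, we compare $F_2$ with
\begin{align*}
F^\circ(t)&=(4\pi)^{-d/2}\int_0^1\int_{M^2}V(x)V(y)\,k_{tu(1-u)}(x,y)\,dx\,dy\,du\\
&=(4\pi)^{-d/2}\sum_nV_n^2\int_0^1e^{-tu(1-u)\lambda_n}du.
\end{align*}
We have $u_1^{-1}+u_2^{-1}=(u_1u_2)^{-1}$. So Step 1, applied to $F^\circ$, gives the amplitude of $F_2$ with the product of the two factors $\Phi$ replaced by $\Phi(h^2u_1u_2,x_1,x_2)$. Both expressions are $1+O(h^2)$ for fixed $(x,\omega)$. By Taylor's formula with integral remainder, the difference of the amplitudes is $h^2$ times an amplitude with the same bounds and symmetry. Thus $F_2-F^\circ$ is $t$ times a finite sum of model terms, up to $O(t^\infty)$.

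For $y\ge0$ one has
\[
(-1)^{m+1}\Bigl(e^{-y}-\sum_{l=0}^m\frac{(-y)^l}{l!}\Bigr)\asymp\frac{y^{m+1}}{1+y}.
\]
Insert $y=tu(1-u)\lambda_n$, integrate in $u$ and sum over $n$. We find that $F^\circ$ is a polynomial of degree at most $m$, with coefficients $O(\|V\|_{H^m}^2)$, plus $t^{m+1}E^\circ(t)$, where $|E^\circ|\le C\Theta_m$. For real $V$ we also get $(-1)^{m+1}E^\circ\ge c\,\Theta_m$.

\emph{Step 3: absorption.} Apply Lemma~\ref{l.model} to $F_2-F^\circ$ and to $t^{j-2}F_j$ for $j\ge3$, and use \eqref{eq.theta}. This gives the expansion of $W$ with its uniform bounds. It also gives $|E-\frac12E^\circ|\le\eps\,\Theta_m+C_{\eps,V}$ for every $\eps>0$. A small $\eps$ yields \eqref{eq.lower}.
\end{proof}

\subsection{The domain of the $\zeta$-determinant}

\begin{definition}
Let $L+V$ be invertible. We call $\zeta(\cdot;L+V)$ \emph{classical} if, for suitable constants $\alpha_l$, the function
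\[
\Gamma(s)\,\zeta(s;L+V)-\sum_{0\le l\le d/2}\frac{\alpha_l}{s+l-d/2}
\]
continues holomorphically along $(0,\infty)$ and has a finite limit as $s\to0+$.
\end{definition}

Equivalently, $\zeta$ is admissible, its poles on $(0,\infty)$ are simple and lie in $d/2-\Z_+$, and $\zeta(0)=0$ if $d$ is odd. This is the behaviour known for smooth potentials.

\begin{theorem}\label{t.pot}
\textup{(1)} Let $d\ge2$. If $V\in X_d$ is complex valued and $L+V$ is invertible, then $\zeta(\cdot;L+V)$ is classical. There is a continuous polynomial $\Pi$ on $X_d$, of degree at most $\lfloor d/2\rfloor$, such that for all $V\in X_d$
\[
\detz(L+V)=\detz(L)\cdot e^{\Pi(V)}\cdot\det\nolimits_{\lfloor d/2\rfloor+1}\bigl(I+L^{-1/2}VL^{-1/2}\bigr).
\]
In particular $\detz(L+V)$ is entire on $X_d$. It is the unique continuous extension of the Ray--Singer determinant from $C^\infty(M)$.

\textup{(2)} Let $d\ge4$, let $V\in L^{d/2}(M)$ be real, and let $L+V$ be invertible. Then $\zeta(\cdot;L+V)$ is classical if and only if $V\in X_d$.
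\end{theorem}

\begin{proof}
By Proposition~\ref{p.rem} and Lemma~\ref{l.W}, for $V\in Y_d$ with $L+V$ invertible,
\begin{equation}\label{eq.split}
\Gamma(s)\,\zeta(s;L+V)=\int_0^1t^{s-d/2-1}W(t)\,dt+f(s),
\end{equation}
where $f$ is holomorphic for $\Re s>0$ and $f(0+)$ exists. If $d\ge4$ and $V\in H^m$, Proposition~\ref{p.heat} turns the integral into
\begin{equation}\label{eq.mellin}
\sum_{l=0}^{m+2}\frac{A_l}{s+l-d/2}+\int_0^1t^{s-\sigma-1}E(t)\,dt,\qquad\sigma=\frac d2-m-3.
\end{equation}

(1) For $d\le3$ the function $W$ is smooth, so $\zeta$ is classical by \eqref{eq.split}. For $d\ge4$ take $m=m_0$. By \eqref{eq.X} the integral in \eqref{eq.mellin} converges absolutely for $\Re s\ge0$, so $\zeta$ is again classical.

The same applies to $zV$ for all $z\in\Omega$. Theorem~\ref{t.main} gives the factorization with $\Pi(V)=-\sum_{j=1}^{p-1}Z_j'(0)$. Each $Z_j'(0)$ is a homogeneous polynomial in $V$, because the linear identities expressing this property survive continuation in $s$ and passage to the limit. By \eqref{eq.W}, \eqref{eq.X} and the uniform bounds in Proposition~\ref{p.heat}, $\Pi$ is bounded on bounded subsets of $X_d$. (For $d\le3$ one uses instead that $V\mapsto F_1$ is continuous into $C^\infty[0,1]$.) Hence $\Pi$ is continuous. The last assertions follow from Lemma~\ref{l.Sch} and the density of $C^\infty(M)$.

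(2) Assume that $\zeta$ is classical. Suppose that $V\in H^m$ for some $0\le m\le m_0$. This holds for $m=0$, since $d\ge4$. By \eqref{eq.lower},
\[
\tilde E:=(-1)^{m+1}E+C_V\ge c\,\Theta_m\ge0.
\]
Put $\mathcal I(s)=\int_0^1t^{s-\sigma-1}\tilde E(t)\,dt$. By \eqref{eq.split} and \eqref{eq.mellin}, $\mathcal I$ is a linear combination of the fractions $(s+l-d/2)^{-1}$, $0\le l\le d/2$, plus a function which is holomorphic along $(0,\infty)$ and has a finite limit at $0+$.

We have $t\tilde E(t)\to0$, because $t\,\Theta_m(t)\to0$. Thus $\mathcal I$ is holomorphic for $\Re s>\sigma+1$, and by \eqref{eq.abel} $(s-\sigma-1)\mathcal I(s)\to0$ as $s\downarrow\sigma+1$. Note that $\sigma+1\ge0$. It follows that only fractions with pole at a point $\le\sigma$ occur. By Landau's theorem the integral $\mathcal I(s)$ converges for all $s>\max(\sigma,0)$.

If $m<m_0$, then $\sigma\ge0$ and $(s-\sigma)\mathcal I(s)$ stays bounded as $s\downarrow\sigma$. By \eqref{eq.abel},
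\[
c\,\|V\|_{H^{m+1}}^2=c\,\Theta_m(0+)\le\limsup_{s\downarrow\sigma}\,(s-\sigma)\mathcal I(s)<\infty.
\]
By induction, $V\in H^{m_0}$.

For $m=m_0$ we have $\sigma<0$, so no fraction occurs and $\mathcal I(0+)$ is finite. Monotone convergence gives $\int_0^1t^{-\sigma-1}\Theta_{m_0}(t)\,dt<\infty$. By \eqref{eq.X} this means $V\in X_d$. The converse is contained in (1).
\end{proof}

\begin{remark}
For $d=4$, \eqref{eq.mellin} with $m=0$ shows that the condition on the poles holds for every $V\in L^2$. So for real $V\in L^2(M)$ with $L+V$ invertible, $\detz(L+V)$ exists if and only if $\sum_n\log(1+\lambda_n)|V_n|^2<\infty$. For $d\ge5$ the theorem does not exclude potentials outside $X_d$ whose $\zeta$-function is admissible but not classical.
\end{remark}

\begin{thebibliography}{GoKr}

\bibitem[BGV]{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

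\bibitem[BB]{BB} J.-M.~Bouclet and V.~Bruneau, \emph{Semiclassical resonances of Schr\"odinger operators as zeroes of regularized determinants}, arXiv:0709.2060.

\bibitem[Dan]{Dan} N.~V.~Dang, \emph{Renormalization of determinant lines in quantum field theory}, arXiv:1901.10542.

\bibitem[Fri]{Fri} L.~Friedlander, \emph{On multiplicative properties of determinants}, arXiv:1801.10606.

\bibitem[FPS]{FPS} G.~Fucci, M.~Piorkowski and J.~Stanfill, \emph{Complex analytic theory of Sturm--Liouville operators with Schatten $p$-class resolvents}, arXiv:2604.10115.

\bibitem[GK]{GK} F.~Gesztesy and K.~Kirsten, \emph{Effective computation of traces, determinants, and $\zeta$-functions for Sturm--Liouville operators}, arXiv:1712.00928.

\bibitem[GoKr]{GoKr} I.~Gohberg and M.~G.~Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

\bibitem[Haa]{Haa} M.~Haase, \emph{The functional calculus for sectorial operators}, Birkh\"auser, 2006.

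\bibitem[HL]{HL} L.~Hartmann and M.~Lesch, \emph{Zeta and Fredholm determinants of self-adjoint operators}, J. Funct. Anal. \textbf{283} (2022), arXiv:2106.02444.

\bibitem[Ill]{Ill} G.~Illies, \emph{Regularized products and determinants}, Comm. Math. Phys. \textbf{220} (2001), 69--94.

\bibitem[Kop]{Kop} L.~S.~Koplienko, \emph{Trace formula for nontrace-class perturbations}, Siberian Math. J. \textbf{25} (1984), 735--743.

\bibitem[PS1]{PS1} C.~Pradhan and A.~Skripka, \emph{Positivity of spectral shift functions and infinite-dimensional BMV conjecture}, arXiv:2512.05587.

\bibitem[PS2]{PS2} C.~Pradhan and A.~Skripka, \emph{BMV conjecture and positivity of spectral shift for relatively Schatten perturbations}, arXiv:2611.05879.

\bibitem[QHS]{QHS} J.~R.~Quine, S.~H.~Heydari and R.~Y.~Song, \emph{Zeta regularized products}, Trans. Amer. Math. Soc. \textbf{338} (1993), 213--231.

\bibitem[Sco]{Sco} S.~Scott, \emph{Zeta determinants on manifolds with boundary}, J. Funct. Anal. \textbf{192} (2002), 112--185.

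\bibitem[Sim]{Sim} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem[Smi]{Smi} H.~F.~Smith, \emph{On the trace of Schr\"odinger heat kernels and regularity of potentials}, arXiv:1809.05614.

\bibitem[SZ]{SZ} H.~F.~Smith and M.~Zworski, \emph{Heat traces and existence of scattering resonances for bounded potentials}, arXiv:1411.5420.

\bibitem[Sta]{Sta} H.~R.~Stahl, \emph{Proof of the BMV conjecture}, Acta Math. \textbf{211} (2013), 255--290.

\bibitem[Vor]{Vor} A.~Voros, \emph{Spectral functions, special functions and the Selberg zeta function}, Comm. Math. Phys. \textbf{110} (1987), 439--465.

\bibitem[Wid]{Wid} D.~V.~Widder, \emph{The Laplace transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
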